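\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\der}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hess}{\mathsf{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Two reflections and the relative trace]{Two reflections and the first singularity of the relative trace in obstacle scattering}
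\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For several Dirichlet obstacles in $\R^d$, $d\ge2$, Fang and Strohmaier showed that the shortest bouncing ball orbits determine the decay of the function $\Xi$ of the relative trace formula, and the first singularity of the Fourier transform of the relative spectral shift function. Their proof rests on the Poisson relation and the wave-trace formula for manifolds with boundary. We give a short, elementary proof of both statements. Up to an exponentially smaller error, $\Xi$ is a double integral over the boundary, and this integral is evaluated by one WKB construction and the Morse lemma. The argument also gives a complete asymptotic expansion of $\Xi$.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge 2$ and let $\Omega\subset\R^d$ be bounded and open, with smooth boundary $\Gamma$ and connected exterior $\R^d\setminus\overline\Omega$. Its components $\Omega_1,\dots,\Omega_N$, $N\ge2$, are the obstacles. We put $\Gamma_j=\partial\Omega_j$ and
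$$
\delta=\min_{i\ne j}\operatorname{dist}(\Gamma_i,\Gamma_j)>0 .
$$

\begin{definition}
Let $\Delta=-\sum_k\partial_k^2$. On $L^2(\R^d)$ we use the following operators.
\begin{enumerate}
\item $\Delta_0$ is $\Delta$ with domain $H^2(\R^d)$.
\item For $\Sigma\in\{\Gamma,\Gamma_1,\dots,\Gamma_N\}$, $\Delta_\Sigma$ is the Dirichlet Laplacian, with domain $H^2(\R^d\setminus\Sigma)\cap H^1_0(\R^d\setminus\Sigma)$.
\item For a bounded continuous function $h$ on $[0,\infty)$,
$$
\mathcal R_h=h(\Delta_\Gamma^{\frac12})-h(\Delta_0^{\frac12})-\sum_{j=1}^N\Big(h(\Delta_{\Gamma_j}^{\frac12})-h(\Delta_0^{\frac12})\Big).
$$
For $h(\mu)=(\mu^2-\lambda^2)^{-1}$ with $\Im\lambda>0$ this is the relative resolvent $R_\rel$.
\end{enumerate}
\end{definition}

Two functions describe the traces of these operators; see Hanisch, Strohmaier and Waters \cite{RTF}. The relative spectral shift function $\xi_\rel$ is real, tempered and supported in $[0,\infty)$. For even Schwartz functions $h$ the operator $\mathcal R_h$ is trace-class and
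\begin{equation}\label{krein}
\Tr\mathcal R_h=-\int_0^\infty\xi_\rel(\mu)h'(\mu)\,\der\mu .
\end{equation}
The function $\Xi$ is holomorphic in the upper half-plane and is characterised by
\begin{equation}\label{defXi}
\Xi'(\lambda)=-2\lambda\Tr R_\rel,\qquad \Xi(\lambda)\to0\ \text{ as $\lambda\to\infty$ in each sector $\Im\lambda>\alpha|\Re\lambda|$, $\alpha>0$}.
\end{equation}
These two descriptions are all that we take from scattering theory.

A segment of length $\delta$ joining two different obstacles is a periodic billiard trajectory of length $2\delta$. We call it a shortest bouncing ball orbit. Fang and Strohmaier \cite[Theorems 3.7 and 4.1]{FS} proved that if $\Omega$ is strictly convex near the endpoints of these orbits, then in every sector as above
\begin{equation}\label{main}
\Xi(\lambda)=-c_0\,e^{2\rmi\delta\lambda}+o(e^{-2\delta\Im\lambda}),\qquad c_0=\sum_\gamma\frac{1}{|\det(I-P_\gamma)|^{\frac12}} .
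\end{equation}
Here $\gamma$ runs over the shortest bouncing ball orbits, each segment counted once, and $P_\gamma$ is the linear Poincar\'e map. They also showed that \eqref{main} may be differentiated, that $t\hat\xi_\rel(t)$ is real-analytic for $|t|<2\delta$, and that it has an isolated singularity at $2\delta$ whose leading coefficient is determined by $c_0$.

This paper gives a simpler proof of all these statements under the same hypotheses. They appear below as Theorems \ref{Xithm} and \ref{wavethm}; see Remark \ref{sign} for a sign in the second one.

The proof starts from an operator $K$ on $L^2(\Gamma)$. Its kernel is the density induced on one obstacle by a point source on another. Throughout the half-plane $\Im\lambda\ge1$ one has $\Xi=-\frac12\Tr K^2$ up to an error of size $e^{-3\delta\Im\lambda}$, times a power of $|\lambda|$. To the accuracy needed, $K$ only matters near the ends of the shortest orbits. There the incidence is almost normal and geometric optics applies. The point is that we can afford to lose a fixed power of $|\lambda|$ in every estimate, since geometric optics gains arbitrarily many. The only a priori bound required is therefore the one given by the spectral theorem and $H^2$-regularity.

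\subsection{Wave-trace invariants}
The proof in \cite{FS} runs in the opposite direction, from the wave trace to $\Xi$. It establishes support theorems for several differences of wave groups, deforms the obstacles into convex ones, and embeds the problem in a compact manifold. It then applies the Poisson relation of Andersson and Melrose \cite{AM}, in the form used by Bardos, Guillot and Ralston \cite{BGR}, and the trace formula of Guillemin and Melrose \cite{GM}. We know of no other earlier proof. None of these steps is used here, and no glancing rays, Fourier integral operators or Maslov indices occur. The wave trace is obtained at the end by inverting a Laplace transform.

The closest method is the multiple reflection expansion of Balian and Bloch \cite{BB}, made rigorous for plane domains by Zelditch \cite{Z1,Z2}. It also combines layer potentials, logarithmically complex frequencies and stationary phase. That approach has to regularise integrals that are singular on the diagonal and to estimate the tail of a series. Here each obstacle is inverted exactly, so that $K$ has a smooth kernel and a single term suffices. The suggestion that $\Xi$ might give access to wave-trace invariants through layer operators is made in \cite[Section 1.2]{FS}.

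\subsection{Boundary layer operators}
The identities in Section \ref{sec:boundary} are a form of the formula $\Xi=\log\det(I+K)$ of \cite[Theorem 1.7]{RTF}, which has been extended to other boundary conditions by Hofmann and Strohmaier \cite{HS}. Expanding such a determinant in round trips between the bodies is customary in work on the Casimir effect \cite{EGJK,KK}. Polynomial bounds in a half-plane for the inverse of the single layer operator go back to Bamberger and Ha Duong \cite{BH}. The WKB construction is the classical one \cite{KLS}, and the determinant identity in Lemma \ref{geometry} is a case of Hill's formula \cite{BT}. We prove the versions that we need.

\subsection{Conventions and notation}\label{conv}
The Fourier transform is $\hat f(t)=\int f(\mu)e^{-\rmi t\mu}\der\mu$, and $\boldsymbol\delta_a$ is the Dirac mass at $a$. The unit normal $\nu$ points out of $\Omega$. Strict convexity at a point means that all principal curvatures there are positive. We write $\|\cdot\|_1$ for the trace norm and set
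$$
n=d-1,\qquad s=-\rmi\lambda,\qquad \tau=\Re s=\Im\lambda,\qquad F(s)=\Xi(\rmi s).
$$
From now on a prime on a function of $s$ means $\der/\der s$.

The notation $a\lesssim b$ means that $|a|\le C|s|^\kappa b$ on each half-plane $\tau\ge\tau_0>0$, with an exponent $\kappa$ that depends only on $d$. The constant $C$ may depend on $\Omega$, on $\tau_0$ and on the order $m$ of an expansion, but \emph{$\kappa$ never depends on $m$}. By Cauchy's estimates, a bound $a\lesssim e^{-c\tau}$ for a holomorphic function $a$ implies $a'\lesssim e^{-c\tau}$.

\section{Reduction to two reflections}\label{sec:boundary}

No convexity is assumed in this section. Let $R_0=(\Delta_0+s^2)^{-1}$ and $R_\Sigma=(\Delta_\Sigma+s^2)^{-1}$. With $r=|x-y|$, the kernel of $R_0$ is
$G(x,y)=\frac{\rmi}{4}\big(\frac{\lambda}{2\pi r}\big)^{\frac{d-2}2}\mathrm H^{(1)}_{\frac{d-2}{2}}(\lambda r)$.
Hankel's expansion \cite[\S10.17]{NIST} gives, for each $m\ge0$,
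\begin{equation}\label{hankel}
G(x,y)=s^{\frac n2-1}e^{-sr}\Big(\sum_{k=0}^m g_k(r)s^{-k}+O(|s|^{-m-1})\Big),\qquad g_0(r)=\tfrac12(2\pi r)^{-\frac n2},
\end{equation}
with smooth real $g_k$. The remainder bound holds with all $r$-derivatives, uniformly for $\tau\ge\tau_0$ and $r$ in compact subsets of $(0,\infty)$.

Fix $\Sigma\in\{\Gamma,\Gamma_1,\dots,\Gamma_N\}$. For $\sigma\in L^2(\Sigma)$ let $S\sigma=\int_\Sigma G(\cdot,y)\sigma(y)\der y\in H^1(\R^d)$ be the single layer potential, and let $Q_\Sigma\sigma=(S\sigma)|_\Sigma$. The transpose of $S$ is $S^tf=(R_0f)|_\Sigma$.

Let $\mathcal H_\Sigma=H^1(\R^d)\cap H^2(\R^d\setminus\Sigma)$. For $v\in\mathcal H_\Sigma$ let $Lv\in L^2(\R^d)$ be $(\Delta+s^2)v$ computed off $\Sigma$. Let $Jv\in L^2(\Sigma)$ be the inner minus the outer boundary value of $\partial_\nu v$. Green's formula reads
\begin{equation}\label{green}
v=R_0Lv+SJv .
\end{equation}
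Since $|\mu^2+s^2|\ge\tau^2$ for real $\mu$, the spectral theorem and elliptic regularity give
\begin{equation}\label{apriori}
\|R_\Sigma\|_{L^2\to\mathcal H_\Sigma}\lesssim1,\qquad \|S^t\|_{L^2(\R^d)\to H^{3/2}(\Sigma)}\lesssim1,\qquad \|S\|_{L^2(\Sigma)\to L^2(\R^d)}\lesssim 1 .
\end{equation}

\begin{lemma}\label{inverse}
The operator $Q_\Sigma$ is injective on $L^2(\Sigma)$ and its range contains $H^{3/2}(\Sigma)$. The inverse $Q_\Sigma^{-1}:H^{3/2}(\Sigma)\to L^2(\Sigma)$ is holomorphic in $s$ and has norm $\lesssim1$. Moreover $R_\Sigma=R_0-SQ_\Sigma^{-1}S^t$, and
\begin{equation}\label{stability}
\|Q_\Sigma^{-1}(v|_\Sigma)-Jv\|_{L^2(\Sigma)}\lesssim\|Lv\|_{L^2(\R^d)}\qquad\text{for all }v\in\mathcal H_\Sigma .
\end{equation}
\end{lemma}

\begin{proof}
If $Q_\Sigma\sigma=0$, then $u=S\sigma$ satisfies $\|\nabla u\|^2+s^2\|u\|^2=\int_\Sigma\sigma\bar u=0$. As $s^2\notin(-\infty,0]$, we get $u=0$ and hence $\sigma=0$.

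For $v\in\mathcal H_\Sigma$ the function $u=v-R_\Sigma Lv$ satisfies $Lu=0$ and $u|_\Sigma=v|_\Sigma$. By \eqref{green}, $v|_\Sigma=Q_\Sigma Ju$, that is,
$$
Q_\Sigma^{-1}(v|_\Sigma)=Jv-JR_\Sigma Lv .
$$
With \eqref{apriori} this proves \eqref{stability}. Taking $v$ from a fixed bounded extension operator $H^{3/2}(\Sigma)\to H^2(\R^d)$ gives the claims about the range and the inverse.

Finally, \eqref{green} for $v=R_\Sigma f$ is $v=R_0f+SJv$. Restricting to $\Sigma$ gives $Jv=-Q_\Sigma^{-1}S^tf$.
\end{proof}

On $L^2(\Gamma)=\bigoplus_jL^2(\Gamma_j)$ we put
$$
Q=Q_\Gamma,\qquad\tilde Q=\bigoplus_jQ_{\Gamma_j},\qquad T=Q-\tilde Q,\qquad K=\tilde Q^{-1}T .
$$
The kernel of $T$ equals $G$ on $Y=\bigcup_{i\ne j}\Gamma_i\times\Gamma_j$ and vanishes elsewhere. It is smooth, and by \eqref{hankel} its derivatives up to order $d+2$ are $\lesssim e^{-\delta\tau}$. The inclusion $H^{d+2}(\Gamma)\subset H^{3/2}(\Gamma)$ is trace-class. Hence $T:L^2(\Gamma)\to H^{3/2}(\Gamma)$ has trace norm $\lesssim e^{-\delta\tau}$.

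The identities $\tilde Q(I+K)=Q$ and $Q(I-Q^{-1}T)=\tilde Q$, together with the injectivity of $Q$ and $\tilde Q$, show that $(I+K)^{-1}=I-Q^{-1}T$. Therefore
\begin{equation}\label{Kbounds}
\|K\|_1+\|K'\|_1\lesssim e^{-\delta\tau},\qquad\|(I+K)^{-1}\|\lesssim1 .
\end{equation}

\begin{proposition}\label{two}
We have $\|R_\rel\|_1\lesssim1$ and
$$
F+\tfrac12\Tr K^2\lesssim e^{-3\delta\tau}.
$$
In particular $F\lesssim e^{-2\delta\tau}$.
\end{proposition}

\begin{proof}
Let $S$ be the potential for $\Sigma=\Gamma$. By Lemma \ref{inverse},
$$
R_\rel=S(\tilde Q^{-1}-Q^{-1})S^t=SQ^{-1}T\tilde Q^{-1}S^t ,
$$
which gives the first bound. We have $F'=2s\Tr R_\rel$ by \eqref{defXi}, and $Q'=-2sS^tS$ because $R_0'=-2sR_0^2$. Thus $F'=-\Tr(Q^{-1}T\tilde Q^{-1}Q')$.

Here $Q^{-1}T=(I+K)^{-1}K$. Differentiating $Q=\tilde Q(I+K)$ gives $\tilde Q^{-1}Q'=D(I+K)+K'$ with $D=\tilde Q^{-1}\tilde Q'$. The operator $D$ is block diagonal, and it is bounded because $\tilde Q'$ maps $L^2$ to $H^{3/2}$. The diagonal blocks of $K$ vanish, so $\Tr(KD)=0$. Hence
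$$
F'=-\Tr\big((I+K)^{-1}KK'\big)=-\tfrac12(\Tr K^2)'+\Tr\big((I+K)^{-1}K^2K'\big).
$$
By \eqref{Kbounds} the last term is $\lesssim e^{-3\delta\tau}$. Now integrate along the ray $s+[0,\infty)$, on which $F$ and $\Tr K^2$ tend to zero.
\end{proof}

\section{Geometric optics near the bouncing ball orbits}

Let $\B=\{(p,q)\in Y : |p-q|=\delta\}$. In Sections 3 and 4 we assume that $\Omega$ is strictly convex at $p$ and $q$ for all $(p,q)\in\B$.

By minimality, the open segment from $p$ to $q$ does not meet $\Gamma$ and is normal to $\Gamma$ at both ends. Its ends belong to different obstacles, so it lies in the exterior and $q-p=\delta\nu(p)=-\delta\nu(q)$. Choose Euclidean coordinates with $p=0$ and $q=(0,\delta)\in\R^n\times\R$. Near these points $\Gamma$ is parametrised by
$$
x=\big(u,-\tfrac12\langle Au,u\rangle+O(|u|^3)\big),\qquad y=\big(v,\delta+\tfrac12\langle Bv,v\rangle+O(|v|^3)\big),
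$$
where the curvature matrices $A$ and $B$ are positive definite.

\begin{lemma}\label{geometry}
The Hessian $\Hess$ of $|x-y|$ in the variables $(u,v)$ is positive definite at $(p,q)$. In particular $\B$ is finite. The orbit $\gamma$ through $p$ and $q$ satisfies
$$
|\det(I-P_\gamma)|=(4\delta)^n\det(A+B+\delta AB)=(2\delta)^{2n}\det\Hess .
$$
\end{lemma}

\begin{proof}
Up to cubic terms, $|x-y|=\delta+\frac12\big(\langle Au,u\rangle+\langle Bv,v\rangle+\delta^{-1}|u-v|^2\big)$. So $\Hess>0$, and the compact set $\B$ is discrete. Also
$$
\det\Hess=\det\begin{pmatrix}A+\delta^{-1}&-\delta^{-1}\\-\delta^{-1}&B+\delta^{-1}\end{pmatrix}=\delta^{-n}\det(A+B+\delta AB).
$$
Describe a nearby ray by the components of its position and unit velocity transverse to the segment. To first order, a flight between the obstacles and the two reflections act by
$$
Z=\begin{pmatrix}1&\delta\\0&1\end{pmatrix},\qquad C_A=\begin{pmatrix}1&0\\2A&1\end{pmatrix},\qquad C_B=\begin{pmatrix}1&0\\2B&1\end{pmatrix},
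$$
and $P_\gamma=C_AZC_BZ$. These matrices have determinant one, so $\det(I-P_\gamma)$ is the determinant of
$$
C_A^{-1}Z^{-1}-ZC_B=-2\begin{pmatrix}\delta B&\delta\\A+B&-\delta A\end{pmatrix}.
$$
Adding $A$ times the first block row to the second turns the second into $(A+B+\delta AB,\,0)$, and the formula follows.
\end{proof}

\begin{proposition}\label{optics}
There are $\epsilon\in(0,\delta]$ and real functions $b_0,b_1,\ldots\in C^\infty(\Gamma\times\Gamma)$, supported in any prescribed neighbourhood of $\B$ in $Y$, with the following properties. On $\B$ we have $b_0=(2\pi\delta)^{-\frac n2}$. For every $m$, the operator $K_m$ with kernel
$$
K_m(x,y)=s^{\frac n2}e^{-s|x-y|}\sum_{k=0}^mb_k(x,y)s^{-k}
$$
satisfies, in the Hilbert--Schmidt norm,
$$
\|K-K_m\|_{\HS}\lesssim e^{-\delta\tau}E_m,\qquad\text{where}\quad E_m=|s|^{-m}+e^{-\epsilon\tau}.
$$
\end{proposition}

\begin{proof}
Fix $i$ and consider the block with $x\in\Gamma_i$. For $y\in\Gamma_i$ the kernel of $K$ vanishes. For $y\in\Gamma\setminus\Gamma_i$ it is $K(\cdot,y)=Q_{\Gamma_i}^{-1}(G(\cdot,y)|_{\Gamma_i})$. In view of \eqref{stability}, we look for an approximate solution on both sides of $\Gamma_i$ with boundary value $G(\cdot,y)$. Let $\B_i$ be the set of $(p,q)\in\B$ with $p\in\Gamma_i$.

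\emph{The phase.} For $(z,y)\in Y$ near $\B_i$, let $\zeta$ be the gradient of $z\mapsto|z-y|$ along $\Gamma_i$. It vanishes on $\B_i$. The unit vectors
$$
\omega_\pm=\zeta\pm\sqrt{1-|\zeta|^2}\;\nu(z)
$$
are therefore smooth and transversal to $\Gamma_i$. By the inverse function theorem, the maps $(z,y,t)\mapsto(x,y)=(z+t\omega_\pm,y)$, for $(z,y)$ near $\B_i$ and $0\le t<t_0$, give coordinates on the outer and inner halves of a neighbourhood $U$ of $\B_i$ in $\R^d\times\Gamma$. On both halves put
$$
\psi(x,y)=|z-y|+t .
$$
For fixed $y$ we have $\omega_\pm\cdot\der x=\zeta\cdot\der z+\der t=\der\psi$. Hence $\nabla_x\psi=\omega_\pm$ and $\nabla_x\psi\cdot\nabla_x=\partial_t$. Moreover $\psi\ge\delta$, with equality only on $\B_i$.

\emph{The amplitude.} Since $|\nabla_x\psi|=1$,
$$
L(e^{-s\psi}a)=e^{-s\psi}\big(s\,(2\partial_ta-(\Delta\psi)a)+\Delta a\big),
$$
where $L$ and $\Delta$ act in $x$. Starting from $a_{-1}=0$, solve on each half of $U$ the linear ordinary differential equations
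$$
2\partial_ta_k-(\Delta\psi)a_k=-\Delta a_{k-1},\qquad a_k|_{t=0}=g_k(|z-y|).
$$
The functions $\psi$ and $a_k$ are continuous on $U$ and smooth up to $\Gamma_i$ from each side. The sum $u_m=e^{-s\psi}\sum_{k\le m}a_ks^{-k}$ satisfies $Lu_m=s^{-m}e^{-s\psi}\Delta a_m$.

\emph{The error.} Choose a real $\chi\in C_0^\infty(U)$ equal to one near $\B_i$. By compactness there is $\epsilon\in(0,\delta]$, independent of $m$, such that $\psi\ge\delta+\epsilon$ on $\supp\der\chi$, and $|x-y|\ge\delta+\epsilon$ on the support of $1-\chi$ in $\Gamma_i\times(\Gamma\setminus\Gamma_i)$. Put
$$
v=s^{\frac n2-1}\chi(\cdot,y)\,u_m(\cdot,y)\in\mathcal H_{\Gamma_i}.
$$
Then, uniformly in $y\in\Gamma\setminus\Gamma_i$,
$$
\|Lv\|_{L^2(\R^d)}\lesssim e^{-\delta\tau}E_m,\qquad\|v-G(\cdot,y)\|_{C^2(\Gamma_i)}\lesssim e^{-\delta\tau}E_m .
$$
The first bound follows from $L(\chi u_m)=\chi Lu_m+[\Delta,\chi]u_m$. The second follows from \eqref{hankel} on writing $v-G=(v-\chi G)-(1-\chi)G$. In both, at most two derivatives fall on the exponential, so the power of $|s|$ lost does not depend on $m$. Lemma \ref{inverse} now gives
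$$
\|K(\cdot,y)-Jv\|_{L^2(\Gamma_i)}\lesssim e^{-\delta\tau}E_m .
$$
Since $J\psi=-2\sqrt{1-|\zeta|^2}$, we have $Jv=K_m(\cdot,y)+O(|s|^{\frac n2-m-1}e^{-\delta\tau})$ on $\Gamma_i$, with
$$
b_k=\chi\,\big(2\sqrt{1-|\zeta|^2}\;g_k+Ja_{k-1}\big).
$$
In particular $b_0=2g_0(\delta)=(2\pi\delta)^{-\frac n2}$ on $\B_i$. Integrate the squared bound over $y$, sum over $i$, and take the smallest of the numbers $\epsilon$.
\end{proof}

\section{The function $\Xi$}

\begin{proposition}\label{expansion}
Let $c_0$ be as in \eqref{main}. There are real numbers $c_1,c_2,\dots$ such that for every $m$
\begin{equation}\label{full}
F(s)=-e^{-2\delta s}\Big(\sum_{k=0}^mc_ks^{-k}+\E_m(s)\Big),\qquad\E_m\lesssim|s|^{-m}+e^{-\epsilon\tau}.
\end{equation}
\end{proposition}

\begin{proof}
Both $K$ and $K_m$ have Hilbert--Schmidt norm $\lesssim e^{-\delta\tau}$. Propositions \ref{two} and \ref{optics} therefore give $F+\frac12\Tr K_m^2\lesssim e^{-2\delta\tau}E_m$, and
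$$
\Tr K_m^2=\sum_{k,l\le m}s^{n-k-l}\int_Ye^{-2s|x-y|}\,b_k(x,y)\,b_l(y,x)\,\der x\,\der y .
$$
By Lemma \ref{geometry} and the Morse lemma, near each point of $\B$ there are coordinates $z\in\R^{2n}$ in which $|x-y|=\delta+\frac12|z|^2$. In them the surface measure has density $(\det\Hess)^{-\frac12}$ at $z=0$. We take the $b_k$ supported in these charts. For $\beta\in C_0^\infty(\R^{2n})$, Parseval's formula gives
$$
s^n\int e^{-s|z|^2}\beta(z)\,\der z=\frac{\pi^n}{(2\pi)^{2n}}\int e^{-\frac{|\eta|^2}{4s}}\hat\beta(\eta)\,\der\eta
=\pi^n\sum_{j=0}^m\frac{((-\Delta)^j\beta)(0)}{j!\,(4s)^j}+O(|s|^{-m-1}).
$$
The remainder is uniform for $\tau>0$, because the Taylor remainder of order $m$ of $e^{-w}$ is at most $|w|^{m+1}$ when $\Re w\ge0$. This proves an expansion of the form \eqref{full}, with coefficients independent of $m$.

By Lemma \ref{geometry}, a point of $\B$ contributes
$$
\pi^n(2\pi\delta)^{-n}(\det\Hess)^{-\frac12}=|\det(I-P_\gamma)|^{-\frac12}
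$$
to the leading coefficient of $e^{2\delta s}\Tr K_m^2$. Each orbit corresponds to the two points $(p,q)$ and $(q,p)$, which cancels the factor $\frac12$.
\end{proof}

\begin{theorem}\label{Xithm}
Suppose that $\Omega$ is strictly convex at the endpoints of the shortest bouncing ball orbits $\gamma$, and let $\alpha>0$. As $\lambda\to\infty$ in the sector $\Im\lambda>\alpha|\Re\lambda|$,
\begin{align*}
\Xi(\lambda)&=-\sum_\gamma\frac{e^{2\rmi\delta\lambda}}{|\det(I-P_\gamma)|^{\frac12}}+O\big(|\lambda|^{-1}e^{-2\delta\Im\lambda}\big),\\
\Xi'(\lambda)&=-\sum_\gamma\frac{2\rmi\delta\,e^{2\rmi\delta\lambda}}{|\det(I-P_\gamma)|^{\frac12}}+O\big(|\lambda|^{-1}e^{-2\delta\Im\lambda}\big).
\end{align*}
\end{theorem}

\begin{proof}
In the sector $\tau$ is comparable to $|s|$, so \eqref{full} gives $\E_m=O(|s|^{\kappa-m})$. Taking $m\ge\kappa+1$ proves the first formula. The second follows from the first in a slightly wider sector, by Cauchy's estimate on discs of radius one.
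\end{proof}

Lemma \ref{geometry} makes the constant explicit in every dimension.

\begin{corollary}
For two strictly convex obstacles, with curvature matrices $A$ and $B$ at the closest points,
$$
c_0=(4\delta)^{-\frac{d-1}2}\det(A+B+\delta AB)^{-\frac12}.
$$
For two balls of radii $r$ and $\rho$ this equals $\Big(\dfrac{r\rho}{4\delta(r+\rho+\delta)}\Big)^{\frac{d-1}2}$.
\end{corollary}

\section{Singularities of the relative wave trace}

For $\phi\in C_0^\infty(\R)$ let $h(\mu)=\int\phi(t)\cos(t\mu)\,\der t$. The relative wave trace is the distribution $(w_\rel,\phi)=\Tr\mathcal R_h$. By \eqref{krein},
\begin{equation}\label{wxi}
w_\rel(t)=-t\Im\hat\xi_\rel(t).
\end{equation}

Put $\Phi(s)=\int e^{st}\phi(t)\,\der t$. If $\supp\phi\subset(-\infty,b]$, then $\Phi(s)=O(|s|^{-k}e^{b\tau})$ for $\tau\ge1$ and all $k$. The inverse Laplace transform $f$ of $F$ is the distribution
$$
(f,\phi)=\frac1{2\pi\rmi}\int_{\tau=1}F(s)\Phi(s)\,\der s .
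$$
We use the same definition for other polynomially bounded holomorphic functions.

\begin{proposition}\label{laplace}
Without any convexity assumption, $f$ is supported in $[2\delta,\infty)$ and $w_\rel$ is the even part of $-tf$. In particular $w_\rel$ vanishes on $(-2\delta,2\delta)$.
\end{proposition}

\begin{proof}
Since $F\lesssim e^{-2\delta\tau}$, moving the line of integration to the right shows that $(f,\phi)=0$ when $b<2\delta$. The Laplace transform of $\cos(t\mu)$ is $s/(s^2+\mu^2)$, so
$$
h(\mu)=\frac1{2\pi\rmi}\int_{\tau=1}\frac{s}{s^2+\mu^2}\big(\Phi(s)+\Phi(-s)\big)\,\der s ,
$$
with uniform convergence in $\mu\in\R$. Thus $\mathcal R_h$ is the same integral with $sR_\rel$ in place of $s/(s^2+\mu^2)$. It converges in trace norm by Proposition \ref{two}. Hence
$$
(w_\rel,\phi)=\frac1{2\pi\rmi}\int_{\tau=1}F'(s)\,\frac{\Phi(s)+\Phi(-s)}2\,\der s .
$$
An integration by parts shows that the inverse Laplace transform of $F'$ is $-tf$.
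\end{proof}

\begin{theorem}\label{wavethm}
On $(-2\delta,2\delta)$ the distribution $t\hat\xi_\rel(t)$ is real-valued and real-analytic. If $\Omega$ is strictly convex at the endpoints of the shortest bouncing ball orbits $\gamma$, then $2\delta$ is an isolated singularity of $t\hat\xi_\rel(t)$, and near this point
\begin{align}
w_\rel&=\sum_\gamma\frac{\delta}{|\det(I-P_\gamma)|^{\frac12}}\,\boldsymbol\delta_{2\delta}+L^\infty_\loc,\label{wsing}\\
t\hat\xi_\rel(t)&=-\sum_\gamma\frac{\delta}{\pi|\det(I-P_\gamma)|^{\frac12}}\,(t-2\delta-\rmi0)^{-1}+L^2_\loc .\label{xising}
\end{align}
\end{theorem}

\begin{proof}
We use Schwarz reflection for distributional boundary values \cite[Section 3.1]{H}. It says that if a holomorphic function in the lower half-plane has moderate growth towards $\R$ and its boundary value is real on an interval, then that boundary value is real-analytic there. Since $\xi_\rel$ is tempered and supported in $[0,\infty)$, the distribution $t\hat\xi_\rel$ is such a boundary value. The first claim thus follows from \eqref{wxi} and Proposition \ref{laplace}.

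Now assume convexity. Inverting \eqref{full} gives
$$
f(t+2\delta)=-c_0\boldsymbol\delta_0-\sum_{k=1}^m\frac{c_k\,t_+^{k-1}}{(k-1)!}-e_m(t),
$$
where $e_m$ is the inverse Laplace transform of $\E_m$. In the integral for $(e_m,\phi)$, the decay of $\Phi$ allows us to move the contour to the curve
$$
\mathcal C:\quad s=1+\frac m\epsilon\log(1+|\sigma|)+\rmi\sigma,\qquad\sigma\in\R .
$$
On $\mathcal C$ we have $\E_m=O(|s|^{\kappa-m})$, and $e^{st}=O(|s|^{m/2})$ uniformly for $t\le\epsilon/2$. Hence on $(-\infty,\epsilon/2)$ we have $e_m(t)=\frac1{2\pi\rmi}\int_{\mathcal C}e^{st}\E_m(s)\,\der s$ for large $m$, and this function is of class $C^j$ for $j<\frac m2-\kappa-1$. As $m$ is arbitrary, $f+c_0\boldsymbol\delta_{2\delta}$ is locally bounded on $(-\infty,2\delta+\epsilon/2)$ and smooth there except at $2\delta$. Since $w_\rel=-\frac t2f$ for $t>0$, we obtain \eqref{wsing} with a remainder that is smooth away from $2\delta$.

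Finally, take a real $\chi\in C_0^\infty((0,2\delta+\epsilon/2))$ equal to one near $2\delta$, and put
$$
u=-\frac1\pi\,(t-\rmi0)^{-1}*(\chi w_\rel).
$$
This is a boundary value from the lower half-plane, and $\Im u=-\chi w_\rel$. By \eqref{wxi} and reflection, $t\hat\xi_\rel-u$ is real-analytic near $2\delta$. Convolution with $(t-\rmi0)^{-1}$ is bounded on $L^2(\R)$ and does not enlarge the singular support. So $u$ is smooth away from $2\delta$, and it differs from $-\frac{\delta c_0}{\pi}(t-2\delta-\rmi0)^{-1}$ by an $L^2$ function. This proves \eqref{xising}.
\end{proof}

\begin{rem}\label{sign}
In \cite[Theorem 3.7]{FS} the singular term is printed as $+\frac{\delta c_0}\pi(t-2\delta+\rmi0)^{-1}$. This has the same imaginary part as \eqref{xising}, and so gives the same wave trace and the same asymptotics of $\Xi$. Its real part has the opposite sign. With the Fourier convention of Section \ref{conv}, which is also that of \cite{FS}, the distribution $\hat\xi_\rel$ extends to the lower half-plane, and this forces the form \eqref{xising}. The printed expression is the singularity of $-\overline{t\hat\xi_\rel(t)}$.
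\end{rem}

\begin{rem}
Convexity was used only to show that $\Hess>0$. Theorems \ref{Xithm} and \ref{wavethm} therefore hold whenever the points of $\B$ are non-degenerate minima of $|x-y|$ on $Y$. For arbitrary smooth obstacles, Proposition \ref{two} gives $\Xi(\lambda)=O(|\lambda|^\kappa e^{-2\delta\Im\lambda})$ in the whole half-plane $\Im\lambda\ge1$.
\end{rem}

\end{document}
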